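\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\db}{\bar\partial}
\newcommand{\Oe}{\Omega^{-}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\title[H\"older estimates on pseudoconcave domains]{H\"older estimates for $\db$ on pseudoconcave domains of finite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a bounded pseudoconvex domain in $\C^n$ has finite type, then the $\db$-equation on its exterior can be solved with a gain in the H\"older scale. This holds in every dimension and degree, with no further condition on the Levi form, although the analogous statement on the interior is false. The result is applied to annuli and to the tangential Cauchy--Riemann equation.
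\end{abstract}

\maketitle

\section{Introduction}

For a bounded pseudoconvex domain $\Omega$ in $\C^n$, $n\ge2$, write $\Oe=\C^n\setminus\overline\Omega$ for the pseudoconcave side of $\partial\Omega$. On either side, the H\"older problem for $\db$ asks whether a bounded $\db$-exact form has a H\"older continuous primitive. The natural hypothesis is that $\partial\Omega$ has finite type in the sense of D'Angelo, which by Catlin's theorem \cite{Cat87} yields a gain in the $L^2$ Sobolev scale.

In the 1970s, integral formulas settled the problem on both sides of a strictly pseudoconvex hypersurface, see \cite{Ran86,HL88}. From the late 1980s on, H\"older estimates for $\db$ or $\db_b$ were proved for several classes of finite type: hypersurfaces in $\C^2$ \cite{FK88,Chr88}, diagonalizable Levi forms \cite{FKM90}, comparable Levi eigenvalues \cite{Koe02}, and convex hypersurfaces \cite{DFF99,Cum01,Ale05}. Each of these results depends on holomorphic support functions or on a precise description of the nonisotropic geometry. Neither is available in general when $n\ge3$.

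On the pseudoconvex side the general question (see \cite[\S6.2]{BFGK95}) has a negative answer. Du \cite{Du26} recently constructed domains of finite type on which even bounded solvability fails. On the pseudoconcave side there is a well developed $L^2$ and $C^\infty$ theory, see for example \cite{DF81,Sha85,CH18,CH20}. To our knowledge, however, neither sup-norm nor H\"older estimates were known there under the finite type hypothesis alone.

In this article the problem is solved on the pseudoconcave side, and the answer is positive. If $\Omega$ carries a bounded plurisubharmonic function whose Hessian grows like the power $-2\varepsilon$ of the boundary distance, then $\db$ gains any order $\kappa<\varepsilon$ in the H\"older--Zygmund spaces on $\Oe$ (cf.\ Theorem \ref{main} in \S\ref{S:main}). Every domain of finite type carries such a function. Apart from the endpoint, the gain is the one that the same function gives for the $L^2$ theory on $\Omega$. The boundary need only be Lipschitz.

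The proof begins with a familiar reduction \cite{AH72,CH20}: the data are extended across $\partial\Omega$, and the error is corrected by a form supported in $\overline\Omega$. An $L^r$ estimate for the correction costs $2n/r$ derivatives in the H\"older scale, so the $L^2$ estimate of H\"ormander \cite{Hor65} is far from enough. We show that the correction can be estimated in $L^r$ for arbitrarily large $r$, with a gain $\varepsilon$ that does not depend on $r$. For this we take the correction of least weighted $L^r$ norm and put its own modulus into the weight of the basic $L^2$ identity. The closest earlier estimates of this kind are those of Forn\ae ss--Sibony \cite{FS91} and Berndtsson \cite{Ber92}, which concern the dual problem in one variable. This argument handles data with more than one derivative. Convolution with kernels supported in cones then lowers the regularity of the data as far as one wishes.

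As an application, bounded $\db$-closed $(0,q)$-forms, $1\le q\le n-2$, have H\"older continuous primitives on every annulus with a strictly pseudoconvex outer boundary and a hole of finite type (cf.\ Theorem \ref{annulus}). In the same degrees, the H\"older problem for $\db_b$ is reduced to the pseudoconvex side (cf.\ Corollary \ref{tangential}).

The $L^r$ estimate is proved in \S\ref{S:Lr}, and the main theorem in \S\ref{S:main}. Annuli are treated in \S\ref{S:annuli} and the tangential equation in \S\ref{S:tangential}.

\section{Analysis of the $L^r$-Minimal Solution}
\label{S:Lr}

The forms $d\bar z_J$ are taken to be orthonormal, and $\ip{\cdot}{\cdot}$ is linear in its first argument. Integrals are with respect to Lebesgue measure. Write $\partial_j=\partial/\partial z_j$ and $\partial_{\bar j}=\partial/\partial\bar z_j$. Let $e_j$ be exterior multiplication by $d\bar z_j$. Then
\[
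e_je_k^*+e_k^*e_j=\delta_{jk},\qquad \db=\sum_j e_j\partial_{\bar j},\qquad \vartheta=-\sum_j e_j^*\partial_j,
\]
where $\vartheta$ is the formal adjoint of $\db$. The operator $\Box=\db\vartheta+\vartheta\db$ is $-\frac14$ times the Laplacian. On $\C^n$, the operator $G=(1+\Box)^{-1}$ commutes with $\db$ and $\vartheta$, maps $L^p$ to $W^{2,p}$ for $1<p<\infty$, and satisfies
\begin{equation}\label{hodge}
1=G+\vartheta G\db+\db G\vartheta .
\end{equation}
For a function $\ell$, the notation $i\partial\db\psi\ge\ell$ means $i\partial\db\psi\ge\ell\, i\partial\db|z|^2$. Throughout this section $U\subset\C^n$ is open and $1\le q\le n-1$.

\begin{lemma}\label{basic}
Let $\varphi\in C^\infty(U)$ satisfy $i\partial\db\varphi\ge\ell$, where $\ell\ge0$ is continuous. Let $0<\sigma<\frac12$ and $\tau>0$. For a $(0,q)$-form $\alpha\in C^1_c(U)$, put
\[
N=|\alpha|^2+\tau,\qquad \mu=e^{\varphi}N^{\sigma},\qquad \gamma=\frac{\alpha}{\mu},\qquad
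E=\mu|\db\gamma|^2+\frac{|\vartheta\alpha|^2}{\mu}.
\]
Then
\[
\int\ell\,\frac{|\alpha|^2}{\mu}\le\frac{(1-\sigma)^2}{1-2\sigma}\int E .
\]
\end{lemma}

\begin{proof}
Both sides are continuous in the $C^1$ norm of $\alpha$, so assume that $\alpha$ is smooth. Let $D_j=\mu^{-1}\partial_j\mu$, as a composition of operators. In $L^2(\mu)$ the adjoint of $\partial_{\bar j}$ is $-D_j$, and $[\partial_{\bar k},D_j]=(\log\mu)_{j\bar k}$. Hence
\[
\db^*\db+\db\db^*=-\sum_j\partial_{\bar j}D_j+\sum_{j,k}(\log\mu)_{j\bar k}\,e_j^*e_k .
\]
Apply this to $\gamma$ and pair with $\gamma$. With $T_{jk}=\ip{e_k\alpha}{e_j\alpha}$ and $S=\sum_j|\partial_j\alpha|^2$, one obtains the basic identity
\begin{equation}\label{identity}
\int E=\int\frac S\mu+\int\frac1\mu\sum_{j,k}\big(\varphi_{j\bar k}+\sigma(\log N)_{j\bar k}\big)T_{jk}.
\end{equation}
The Hermitian matrix $T$ satisfies $0\le T\le|\alpha|^2I$ and has trace $(n-q)|\alpha|^2$. Recall that $\sum M_{jk}M'_{jk}\ge0$ whenever $M$ and $M'$ are positive semidefinite. In particular $\sum\varphi_{j\bar k}T_{jk}\ge\ell|\alpha|^2$.

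To treat $\log N$, write $\partial_j\log N=\theta_j+b_j$, where
\[
\theta_j=\frac{\ip{\partial_j\alpha}{\alpha}}N,\qquad b_j=\frac{\ip{\alpha}{\partial_{\bar j}\alpha}}N .
\]
The second derivatives of $\alpha$ cancel in $\partial_{\bar k}b_j-\partial_j\bar\theta_k$, and one finds
\begin{equation}\label{logN}
(\log N)_{j\bar k}=\partial_{\bar k}\theta_j+\partial_j\bar\theta_k+P_{jk}-Q_{jk},
\end{equation}
where
\[
P_{jk}=\frac{\ip{\partial_{\bar k}\alpha}{\partial_{\bar j}\alpha}}N-b_j\bar b_k,\qquad
Q_{jk}=\frac{\ip{\partial_j\alpha}{\partial_k\alpha}}N-\theta_j\bar\theta_k .
\]
By the Cauchy--Schwarz inequality, $P$ and $Q$ are positive semidefinite. Therefore
\begin{equation}\label{PQ}
\sum P_{jk}T_{jk}\ge0,\qquad 0\le\sum Q_{jk}T_{jk}\le N\operatorname{tr}Q=S-N|\theta|^2 .
\end{equation}

The first two terms of \eqref{logN} are integrated by parts. Let $B=\sum\bar\theta_je_j$. Since $\sum_ke_k^*e_j\partial_k\alpha=\partial_j\alpha+e_j\vartheta\alpha$ and $\ip{\gamma}{\partial_j\alpha}=N\bar\theta_j/\mu$,
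\begin{align*}
\int\frac1\mu\sum_{j,k}(\partial_{\bar k}\theta_j+\partial_j\bar\theta_k)T_{jk}
&=2\re\int\sum_{j,k}\partial_{\bar k}\theta_j\,\ip{e_k\gamma}{e_j\alpha}\\
&=-2\int\frac{N|\theta|^2}\mu-2\re\int\Big(\ip{\db\gamma}{B\alpha}+\frac{\ip{B^*\alpha}{\vartheta\alpha}}\mu\Big).
\end{align*}
Put $X=(N|\theta|^2/\mu)^{1/2}$. Because $|B\alpha|^2+|B^*\alpha|^2=|\theta|^2|\alpha|^2$, the last integrand has modulus at most $X\sqrt E$. Moreover $S/\mu\ge X^2$ by \eqref{PQ}. Substituting into \eqref{identity} gives
\begin{align*}
\int E-\int\ell\,\frac{|\alpha|^2}\mu
&\ge\int\Big((1-\sigma)\frac S\mu-\sigma X^2-2\sigma X\sqrt E\Big)\\
&\ge\int\Big((1-2\sigma)X^2-2\sigma X\sqrt E\Big)\ge-\frac{\sigma^2}{1-2\sigma}\int E .
\end{align*}
This is the asserted inequality.
\end{proof}

Now fix $3\le r<\infty$ and a real function $\psi\in C^\infty(U)$, and put $t=1-2/r$. For a $(0,q)$-form $w\in W^{1,2}_{\rm loc}(U)$ define $Lw=(L'w,L''w)$ by
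\[
L'w=\db w-t\,\db|w|\wedge\frac w{|w|},\qquad
L''w=\vartheta w-\sum_j\big(t\,\partial_j|w|+|w|\partial_j\psi\big)\,e_j^*\frac w{|w|}
\]
where $w\ne0$, and by $Lw=0$ where $w=0$. These expressions come from the chain rule. If
\begin{equation}\label{subst}
\gamma=|w|^{-t}w,\qquad\alpha=e^\psi|w|^tw,
\end{equation}
then at points where $w$ is differentiable and nonzero,
\begin{equation}\label{chain}
\db\gamma=|w|^{-t}L'w,\qquad\vartheta\alpha=e^\psi|w|^tL''w .
\end{equation}
Note that \eqref{subst} is equivalent to $w=|\gamma|^{r/2-1}\gamma$ and $\alpha=e^\psi|\gamma|^{r-2}\gamma$.

\begin{lemma}\label{wform}
Suppose that $i\partial\db\psi\ge\ell$, where $\ell\ge0$ is continuous. If $w\in W^{1,2}(U)$ has compact support, then
\[
\int\ell|w|^2e^\psi\le\frac{r^2}4\int|Lw|^2e^\psi .
\]
\end{lemma}

\begin{proof}
First let $w$ be smooth. Then $\alpha=e^\psi|w|^tw$ is of class $C^1$, and $|\alpha|+|\nabla\alpha|\le C|w|^t$. Apply Lemma \ref{basic} with
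\[
\varphi=\frac{\psi}{r-1},\qquad\sigma=\frac{r-2}{2(r-1)} .
\]
As $\tau\to0$, the weight $\mu$ decreases to $e^\psi|w|^{2t}$. Thus $E\le C(|\alpha|^2+|\nabla\alpha|^2)/\mu$ is bounded uniformly in $\tau$, and it vanishes where $w=0$. By \eqref{chain}, it converges pointwise to $|Lw|^2e^\psi$. Also $|\alpha|^2/\mu$ increases to $|w|^2e^\psi$. Since $(r-1)(1-\sigma)^2/(1-2\sigma)=r^2/4$, the inequality follows.

In general, take mollifications $w_\nu\to w$ such that $w_\nu$ and $\nabla w_\nu$ converge almost everywhere and are dominated by an $L^2$ function. One has $|Lw_\nu|\le C(|w_\nu|+|\nabla w_\nu|)$, and $\nabla w=0$ almost everywhere on $\{w=0\}$. Hence $Lw_\nu\to Lw$ almost everywhere, and dominated convergence applies.
\end{proof}

The next lemma supplies the regularity needed to use Lemma \ref{wform}. The choice of $w$ and the use of difference quotients are customary for systems of $r$-Laplace type, compare \cite{Uhl77}.

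\begin{lemma}\label{regular}
Let $\gamma\in L^r_{\rm loc}(U)$ be a $(0,q)$-form such that, in the sense of distributions,
\[
\db\gamma=g\in C^\infty(U),\qquad\vartheta\big(e^\psi|\gamma|^{r-2}\gamma\big)=0 .
\]
Then $w=|\gamma|^{r/2-1}\gamma$ belongs to $W^{1,2}_{\rm loc}(U)$, and $|Lw|^2=|\gamma|^{r-2}|g|^2$ almost everywhere.
\end{lemma}

\begin{proof}
Let $p=r/(r-1)$ and $\eta=|\gamma|^{r-2}\gamma\in L^p_{\rm loc}$, so that $\vartheta\eta=\sum(\partial_j\psi)e_j^*\eta$. Write $\Delta_hf=f(\cdot+h)-f$. We use the elementary pointwise inequalities
\begin{equation}\label{elementary}
|\Delta_hw|^2\le C\re\ip{\Delta_h\gamma}{\Delta_h\eta},\qquad
|\Delta_h\eta|\le C\big(|\gamma|+|\gamma(\cdot+h)|\big)^{r/2-1}|\Delta_hw| .
\end{equation}
Let $B_x$ denote concentric balls of radius $x$, with $B_{3R}\Subset U$ and $R\le1$. For $|h|<R$ put $Y(x)=\|\Delta_h\eta\|_{L^p(B_x)}$. We claim that for $R\le x<x'\le2R$ and $d=x'-x$,
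\begin{equation}\label{nested}
Y(x)^2\le C\|\Delta_hw\|^2_{L^2(B_x)}\le C'd^{-3}|h|\big(Y(x')+|h|\big),
\end{equation}
with constants that may depend on $\gamma$ but not on $h,x,x'$.

The first inequality follows from \eqref{elementary} and H\"older's inequality. The second is trivial if $|h|\ge d/2$, so assume $|h|<d/2$. Choose $\chi\in C_c^\infty(B_{x'})$ with $0\le\chi\le1$, $\chi=1$ on $B_{x+d/2}$, and $|\nabla^j\chi|\le Cd^{-j}$ for $j=1,2$. Put $\tilde\gamma=\chi\gamma$ and $\tilde\eta=|\tilde\gamma|^{r-2}\tilde\gamma=\chi^{r-1}\eta$. Both $\tilde\eta$ and $\vartheta\tilde\eta$ are obtained by multiplying $\eta$ by matrices supported in $B_{x'}$ whose $C^1$ norms are at most $Cd^{-2}$. Hence, with $Z=\Delta_h\tilde\eta$,
\[
\|\tilde\gamma\|_{L^r}+\|\db\tilde\gamma\|_{L^r}\le Cd^{-1},\qquad
\|Z\|_{L^p}+\|\vartheta Z\|_{L^p}\le Cd^{-2}\big(Y(x')+|h|\big).
\]
By \eqref{hodge},
\[
\int\ip{\Delta_h\tilde\gamma}{Z}=\int\ip{\Delta_h(G\tilde\gamma+\vartheta G\db\tilde\gamma)}{Z}+\int\ip{\tilde\gamma}{\Delta_{-h}\db G\vartheta Z}.
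\]
Since $G$ gains two derivatives, the right side is at most $Cd^{-3}|h|(Y(x')+|h|)$ in modulus. The real part of the integrand on the left is nonnegative everywhere, and on $B_x$ it is at least $c|\Delta_hw|^2$. This proves \eqref{nested}.

It follows that $Y(x)\le\frac12Y(x')+Cd^{-3}|h|$. Iterate this along radii that increase from $3R/2$ to $2R$ with gaps in geometric progression of ratio $9/10$. Since $Y$ is bounded and $\frac12(10/9)^3<1$, one gets $Y(3R/2)\le C|h|$. Then \eqref{nested} gives $\|\Delta_hw\|_{L^2(B_R)}\le C|h|$, so $w\in W^{1,2}_{\rm loc}$.

A function in $W^{1,2}_{\rm loc}$ is differentiable in the $L^2$ sense at almost every point \cite[\S6.1]{EG92}. Let $z$ be such a point with $w(z)\neq0$. Each of the maps $y\mapsto|y|^{\pm t}y$ differs from its first order Taylor polynomial at $w(z)$ by at most $C_z|y-w(z)|^2$, for all $y$. Therefore the forms $\gamma$ and $\alpha$ in \eqref{subst} are differentiable at $z$ in the $L^1$ sense, with derivatives given by the chain rule. In other words, $(\gamma(z+\tau\,\cdot)-\gamma(z))/\tau$ converges in $L^1$ on the unit ball to this derivative, and likewise for $\alpha$. The two distributional equations pass to the limit. By \eqref{chain}, $L'w=|w|^tg$ and $L''w=0$ at $z$. As $|w|^{2t}=|\gamma|^{r-2}$, the proof is complete.
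\end{proof}

\begin{proposition}\label{support}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex domain and let $3\le r<\infty$. Let $\psi_0$ and $\ell>0$ be continuous on $\Omega$, with $i\partial\db\psi_0\ge\ell$ in the sense of currents. Let $g=\db\beta$ for a $(0,q)$-form $\beta\in C_c^\infty(\Omega)$. Then there is a $(0,q)$-form $\gamma\in L^r(\C^n)$ with compact support in $\Omega$ such that $\db\gamma=g$ and
\[
\int\ell|\gamma|^re^{\psi_0}\le e^2r^r\int\ell^{1-r/2}|g|^re^{\psi_0}.
\]
\end{proposition}

\begin{proof}
Choose a smooth strictly plurisubharmonic exhaustion $\rho$ of $\Omega$ that is negative on $\supp\beta$. Let $U=\{\rho<2\}$, so that $i\partial\db\rho\ge c_0>0$ on $U$. Mollifying $\psi_0$ gives a function $\psi_1$, smooth near $\overline U$, with $|\psi_1-\psi_0|\le1$ and $i\partial\db\psi_1\ge\ell/2$ on $U$. Take a smooth convex function $H$ on $(-\infty,2)$ that vanishes on $(-\infty,0]$ and satisfies $H'(x)\ge M(2-x)^{-2}$ for $1\le x<2$. Put
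\[
\psi=\psi_1+H(\rho),\qquad\tilde\ell=\frac\ell2+c_0H'(\rho),\qquad\zeta=\min(1,2-\rho).
\]
Then $i\partial\db\psi\ge\tilde\ell$. If $M$ is large enough, then
\begin{equation}\label{absorb}
\tilde\ell\zeta^2-2r^2|\db\zeta|^2\ge\frac\ell2\qquad\text{almost everywhere on }U.
\end{equation}

Let $\gamma$ be the element of least norm in the closure of $\beta+\db C_c^\infty(U)$ in $L^r(U,e^\psi)$, extended by zero. Since $\psi$ is bounded below, $\gamma\in L^r(\C^n)$ and $\db\gamma=g$ on $\C^n$. Minimality gives $\vartheta(e^\psi|\gamma|^{r-2}\gamma)=0$ on $U$. So Lemma \ref{regular} applies to $w=|\gamma|^{r/2-1}\gamma$.

The Lipschitz functions $\zeta_\nu=\max(\zeta-1/\nu,0)$ have compact support in $U$. Almost everywhere on $\{\zeta_\nu w\ne0\}$,
\[
L(\zeta_\nu w)=\zeta_\nu Lw+\Big((1-t)\,\db\zeta_\nu\wedge w,\ -(1+t)\sum_j(\partial_j\zeta_\nu)e_j^*w\Big).
\]
Hence $|L(\zeta_\nu w)|^2\le2|\gamma|^{r-2}|g|^2+8|\db\zeta|^2|\gamma|^r$. Apply Lemma \ref{wform} to $\zeta_\nu w$ and let $\nu\to\infty$. The result is
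\[
\int_U\tilde\ell\zeta^2|\gamma|^re^\psi\le\frac{r^2}2\int_U|\gamma|^{r-2}|g|^2e^\psi+2r^2\int_U|\db\zeta|^2|\gamma|^re^\psi .
\]
The right side is finite. By \eqref{absorb} and H\"older's inequality, the finite quantity $I=\int_U\ell|\gamma|^re^\psi$ satisfies
\[
I\le r^2\int_U|\gamma|^{r-2}|g|^2e^\psi\le r^2I^{1-2/r}\Big(\int_U\ell^{1-r/2}|g|^re^\psi\Big)^{2/r}.
\]
Finally, $\psi\ge\psi_0-1$ on $U$ and $\psi\le\psi_0+1$ on $\supp g$. This gives the stated estimate.
\end{proof}

\section{Main Theorem}
\label{S:main}

For $s\in\R$, let $\Lambda^s(\C^n)=B^s_{\infty,\infty}(\C^n)$ be the H\"older--Zygmund space \cite{Tri83}. For an open set $D$, let $\Lambda^s(D)$ be the space of restrictions to $D$, with the quotient norm. If $s>0$ is not an integer and $\partial D$ is compact and Lipschitz, this is the usual H\"older space $C^s(\overline D)$. Recall that $L^\infty\subset\Lambda^0$ and $L^2\subset\Lambda^{-n}$. Write $\delta(z)=\operatorname{dist}(z,\partial\Omega)$ for $z\in\C^n$.

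\begin{definition}
Let $0<\varepsilon\le\frac12$. A \emph{weight of order $\varepsilon$} on $\Omega$ is a bounded continuous function $\lambda$ on $\Omega$ such that $i\partial\db\lambda\ge c\,\delta^{-2\varepsilon}$ in the sense of currents, for some $c>0$.
\end{definition}

\begin{theorem}\label{main}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex Lipschitz domain with a weight of order $\varepsilon$. Let $1\le q\le n$ and $0<\kappa<\varepsilon$, and let $s_0\le s$ be real numbers. Suppose that a $(0,q)$-form $f\in\Lambda^s(\Oe)$ equals $\db v$ for some $v\in\Lambda^{s_0}(\Oe)$. Then there is $u\in\Lambda^{s+\kappa}(\Oe)$ with $\db u=f$ and
\[
\|u\|_{\Lambda^{s+\kappa}(\Oe)}\le C\big(\|f\|_{\Lambda^s(\Oe)}+\|v\|_{\Lambda^{s_0}(\Oe)}\big),
\]
where $C$ is independent of $f$ and $v$.
\end{theorem}

\begin{proof}
Let $(\mathrm H_s)$ be the assertion of the theorem for $s_0=s$ and all $\kappa<\varepsilon$. It suffices to prove $(\mathrm H_s)$ for every $s$. Indeed, if $s_0<s$, then $(\mathrm H_{s_0})$ replaces $v$ by a primitive in $\Lambda^{s_0+\kappa}$, and finitely many such replacements lead to a primitive in $\Lambda^s$.

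Assume then that $\|f\|_{\Lambda^s}+\|v\|_{\Lambda^s}\le1$. Choose extensions $F,V\in\Lambda^s(\C^n)$ of $f,v$ with norms at most $2$. The form
\[
\beta=F-\db V
\]
is supported in $\overline\Omega$.

Since $\Omega$ is Lipschitz, there are a finite smooth partition of unity $\{\chi_i\}$ on $\C^n$ with all derivatives bounded, nonempty open cones $\Gamma_i$, and constants $c,r_0>0$ with the following property:
\begin{equation}\label{cone}
\begin{gathered}
\text{if }x\in\overline\Omega\cap\supp\chi_i,\ y\in\overline{\Gamma_i}\text{ and }|y|\le r_0,\\
\text{then }x+y\in\overline\Omega\text{ and }\delta(x+y)\ge c|y| .
\end{gathered}
\end{equation}
Here one member of the partition vanishes near $\partial\Omega$, and any cone serves for it. The others are supported in balls where $\partial\Omega$ is a graph.

\medskip
\emph{Step 1: $s>1$ is not an integer.}
Let $\chi\in C_c^\infty(\C^n)$ equal $1$ near $\overline\Omega$, and put $V'=(1-\chi)V$. Both $V'$ and $\db V'=(1-\chi)F-\db\chi\wedge V$ lie in $\Lambda^s(\C^n)$. By \eqref{hodge}, the form $GV'+\vartheta G\db V'\in\Lambda^{s+1}(\C^n)$ is a primitive of $\db V'$. Replacing $(V,F)$ by $(V-V',F-\db V')$, we may assume that $V$ and $F$ are supported in a fixed ball.

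Put $a=s-1$ and $g=\db\beta=\db F$. The forms $\beta$ and $g$ belong to $C^a(\C^n)$ and vanish on $\Oe$. By Taylor's formula,
\begin{equation}\label{flat}
|\beta|+|g|\le C\delta^a\qquad\text{on }\Omega .
\end{equation}
Choose $r\ge3$ so large that $s'=s+\varepsilon-2n/r$ exceeds $s+\kappa$, and such that $s'$ is not an integer. We construct a $(0,q)$-form $\gamma$, zero outside $\Omega$, with
\begin{equation}\label{gamma}
\db\gamma=g\ \text{ on }\C^n,\qquad\|\delta^{-a-\varepsilon}\gamma\|_{L^r(\Omega)}\le C .
\end{equation}

If $q=n$, take $\gamma=0$. Otherwise choose $k_i\in C_c^\infty(\Gamma_i)$ with integral $1$, put $k_{i,\tau}=\tau^{-2n}k_i(\cdot/\tau)$, and set
\[
\beta_\tau=\sum_ik_{i,\tau}*(\chi_i\beta),\qquad
g_\tau=\db\beta_\tau=\sum_ik_{i,\tau}*(\chi_ig+\db\chi_i\wedge\beta).
\]
By \eqref{cone}, $\beta_\tau\in C_c^\infty(\Omega)$ for small $\tau$. For $x,y$ as in \eqref{cone} one also has $\delta(x)\le\delta(x+y)+|y|\le C\delta(x+y)$. Hence \eqref{flat} gives $|g_\tau|\le C\delta^a$, uniformly in $\tau$. Let $\lambda$ be the weight of order $\varepsilon$. Since $-\log\delta$ is plurisubharmonic on $\Omega$, Proposition \ref{support} applies with
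\[
\psi_0=\lambda-\big((a+\varepsilon)r-2\varepsilon\big)\log\delta,\qquad\ell=c\,\delta^{-2\varepsilon}.
\]
It gives forms $\gamma_\tau$ supported in $\Omega$ such that $\db\gamma_\tau=g_\tau$ and
\[
\|\delta^{-a-\varepsilon}\gamma_\tau\|_{L^r(\Omega)}\le C\|\delta^{-a}g_\tau\|_{L^r(\Omega)}\le C .
\]
As $\tau\to0$, $g_\tau\to g$ in distributions on $\C^n$. A weak limit $\gamma$ of a subsequence of $\gamma_\tau$ satisfies \eqref{gamma}.

Let $K=\vartheta\Box^{-1}$, where $\Box^{-1}$ is convolution with the fundamental solution. The kernel of $K$ is smooth off the origin and homogeneous of degree $1-2n$. The form $F-\gamma$ is $\db$-closed and compactly supported. Therefore $u=KF-K\gamma$ satisfies $\db u=F-\gamma$, which equals $f$ on $\Oe$. Schauder's estimate bounds $KF$ in $\Lambda^{s+1}(\C^n)$, so it remains to estimate $K\gamma$.

All derivatives of $K\gamma$ are bounded outside a ball containing $\overline\Omega$. If $z\in\Oe$ and $\xi\in\Omega$, then $|z-\xi|\ge\max(\delta(z),\delta(\xi))$. With $p=r/(r-1)$, H\"older's inequality and \eqref{gamma} give
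\begin{align*}
|\nabla^mK\gamma(z)|&\le C\Big(\int_\Omega|z-\xi|^{(a+\varepsilon+1-2n-m)p}\,d\xi\Big)^{1/p}\\
&=C\Big(\int_\Omega|z-\xi|^{(s'-m)p-2n}\,d\xi\Big)^{1/p}.
\end{align*}
For $z$ in the ball, this is bounded if $m<s'$ and is at most $C\delta(z)^{s'-m}$ if $m>s'$. By the Hardy--Littlewood lemma on the Lipschitz open set $\Oe$, it follows that $\|K\gamma\|_{\Lambda^{s'}(\Oe)}\le C$. This proves $(\mathrm H_s)$.

\medskip
\emph{Step 2: $s>1$ is an integer.}
Apply Step 1 with $s-\tau$ and $\kappa+\tau$ in place of $s$ and $\kappa$, for a small $\tau>0$.

\medskip
\emph{Step 3: $(\mathrm H_{s+1})$ implies $(\mathrm H_s)$.}
We use the cone kernels of Sobolev and Calder\'on, see \cite{Cal61}. Let $x_1,\dots,x_{2n}$ be real coordinates. Put $D^l=\partial/\partial x_l$ for $l\ge1$, and let $D^0$ be the identity. Take a smooth function $\omega_i$ on the unit sphere, supported in $\Gamma_i$ and with integral $1$. The vector field $\omega_i(x/|x|)|x|^{-2n}x$ has the Dirac mass as its divergence. Cutting it off smoothly, we obtain kernels $k_{il}$ supported in $\overline{\Gamma_i}\cap\{|x|\le r_0\}$ such that
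\begin{equation}\label{reproduce}
\sum_{l=0}^{2n}D^l(k_{il}*h)=h\qquad\text{for every distribution }h .
\end{equation}
Here $k_{i0}$ is smooth. The other $k_{il}$ are smooth off the origin and homogeneous of degree $1-2n$ near it. Their Fourier transforms are symbols of order $-1$, so convolution with $k_{il}$ maps $\Lambda^s(\C^n)$ to $\Lambda^{s+1}(\C^n)$. Thus the forms
\[
V_{il}=k_{il}*(\chi_iV),\qquad F_{il}=k_{il}*(\chi_iF+\db\chi_i\wedge V)
\]
are bounded in $\Lambda^{s+1}(\C^n)$. By \eqref{cone}, the difference $F_{il}-\db V_{il}=k_{il}*(\chi_i\beta)$ is supported in $\overline\Omega$. So $F_{il}=\db V_{il}$ on $\Oe$.

By $(\mathrm H_{s+1})$ there are forms $u_{il}$, bounded in $\Lambda^{s+1+\kappa}(\Oe)$, with $\db u_{il}=F_{il}$ on $\Oe$. Then $u=\sum_{i,l}D^lu_{il}$ is bounded in $\Lambda^{s+\kappa}(\Oe)$. By \eqref{reproduce},
\[
\db u=\sum_i(\chi_iF+\db\chi_i\wedge V)=f\qquad\text{on }\Oe .
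\]
The three steps together give $(\mathrm H_s)$ for every real $s$.
\end{proof}

\section{Application to Annuli of Finite Type}
\label{S:annuli}

The existence of weights is due to Catlin \cite{Cat87} and Straube \cite{Str97}. We quote the global form given in \cite[Lemma 3.1]{HZ17}.

\begin{theorem}[Catlin, Straube]\label{catlin}
Let $\Omega\subset\C^n$ be a bounded pseudoconvex Lipschitz domain that is locally a transverse intersection of smooth pseudoconvex domains of finite type. Then $\Omega$ has a weight of order $\varepsilon$ for some $0<\varepsilon\le\frac12$.
\end{theorem}

Thus Theorem \ref{main} applies to every smoothly bounded pseudoconvex domain of finite type, and also to piecewise smooth ones. A first primitive $v$ is furnished by the $L^2$ theory of annuli. It goes back to Shaw \cite{Sha85}, and the following statement is contained in \cite{CH18}.

\begin{theorem}[Shaw, Chakrabarti--Harrington]\label{shaw}
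Let $\Omega\Subset\Omega_1$ be smoothly bounded pseudoconvex domains in $\C^n$, and let $D=\Omega_1\setminus\overline\Omega$. Then $\db$ has closed range in $L^2_{(0,q)}(D)$ for every $q$. If $1\le q\le n-2$, the range consists of all $\db$-closed forms.
\end{theorem}

\begin{theorem}\label{annulus}
Let $\Omega$ be a smoothly bounded pseudoconvex domain of finite type, let $\varepsilon$ be the order of a weight on $\Omega$, and let $0<\kappa<\varepsilon$. Let $\Omega_1\Supset\Omega$ be smoothly bounded and strictly pseudoconvex, and put $D=\Omega_1\setminus\overline\Omega$. If $1\le q\le n-2$, then every bounded $\db$-closed $(0,q)$-form $f$ on $D$ has a primitive $u$ with
\[
\|u\|_{C^\kappa(\overline D)}\le C\|f\|_{L^\infty(D)} .
\]
If $q=n-1$, the same holds for every bounded $f$ that has a primitive in $L^2(D)$.
\end{theorem}

\begin{proof}
Let $v$ be the primitive of least $L^2$ norm. By Theorem \ref{shaw}, it exists and satisfies $\|v\|_{L^2}\le C\|f\|_{L^2}$. Minimality gives $\vartheta v=0$, so $\Box v=\vartheta f$ in $D$. Let $\chi\in C_c^\infty(\Omega_1)$ equal $1$ near $\overline\Omega$. Interior elliptic estimates give $|v|\le C\|f\|_{L^\infty}$ on $\supp\db\chi$.

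Extend $\chi v$ by zero to $\Oe$. It lies in $L^2\subset\Lambda^{-n}$, and
\[
f_1=\db(\chi v)=\chi f+\db\chi\wedge v
\]
lies in $L^\infty\subset\Lambda^0$. Both norms are at most $C\|f\|_{L^\infty}$. Theorem \ref{main}, with $s=0$ and $s_0=-n$, gives a primitive $u_1\in\Lambda^\kappa(\Oe)$ of $f_1$.

The form $f-f_1$ vanishes near $\partial\Omega$, so it extends by zero to a bounded $\db$-closed form on $\Omega_1$. On a smoothly bounded strictly pseudoconvex domain, such a form has a primitive $u_2\in C^{1/2}(\overline{\Omega_1})$, with norm controlled by the sup-norm of the form \cite[Chapter VII]{Ran86}. Take $u=u_1+u_2$.
\end{proof}

\begin{remark}
A compatibility condition is necessary when $q=n-1$, because the cohomology of $D$ does not vanish in that degree.
\end{remark}

\section{Application to the Tangential Equation}
\label{S:tangential}

For a form $h$ that is continuous up to $\partial\Omega$ from one side, let $h_b$ be the complex tangential part of its boundary value. The operator $\db_b$ is understood in the sense of distributions. If both $h$ and $\db h$ are continuous up to $\partial\Omega$, then Stokes' theorem gives $\db_bh_b=(\db h)_b$.

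\begin{corollary}\label{tangential}
Let $\Omega$ and $\kappa$ be as in Theorem \ref{annulus}. Let $1\le q\le n-2$ and $0<s<1-\kappa$. Every $\db_b$-closed $(0,q)$-form $f\in C^s(\partial\Omega)$ can be written as
\[
f=f^+_b+\db_bu,
\]
where $u\in C^{s+\kappa}(\partial\Omega)$ and $f^+\in C^s(\overline\Omega)$ is $\db$-closed. Consequently, if the $\db$-closed $(0,q)$-forms in $C^s(\overline\Omega)$ have primitives in $C^{s+\kappa}(\overline\Omega)$, then $f$ has a $\db_b$-primitive in $C^{s+\kappa}(\partial\Omega)$.
\end{corollary}

\begin{proof}
The Bochner--Martinelli--Koppelman transform of $f$ gives $\db$-closed forms $f^+$ on $\Omega$ and $f^-$ on $\Oe$ with $f=f^+_b-f^-_b$, see \cite{HP79} and \cite[Chapter 11]{CS01}. Their coefficients are sums of first derivatives of single layer potentials with $C^s$ densities. Hence $f^\pm$ are of class $C^s$ up to $\partial\Omega$.

Let $\Omega_1$ be a large ball, and choose $v$ and $\chi$ for $f^-$ as in the proof of Theorem \ref{annulus}. By interior regularity, $\db(\chi v)\in\Lambda^s(\Oe)$. Theorem \ref{main} gives $u^-\in\Lambda^{s+\kappa}(\Oe)$ with $\db u^-=\db(\chi v)$, and this equals $f^-$ near $\partial\Omega$. Take $u=-u^-_b$.
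\end{proof}

\section{Concluding Remarks}

Together with the examples of \cite{Du26}, Theorem \ref{main} shows that the two sides of a pseudoconvex hypersurface of finite type behave differently: H\"older estimates can fail inside, but they always hold outside. Two refinements are left open. The proof does not reach the endpoint $\kappa=\varepsilon$, since it needs $r<\infty$. Also, the primitive comes from a nonlinear minimization, and we do not know whether a bounded linear operator can produce it in every degree.

\end{document}
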